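\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\newcommand\D{{\mathbb D}}
\renewcommand\P{{\mathbb P}}

\begin{document}

\title{Stability, interpolation, and preperiodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of DeMarco's theorem that a stable marked point, in an algebraic family of rational maps on $\P^1(\C)$, is preperiodic or isotrivial. The main step is a single residue computation. The proof needs no heights, no potential theory, and no analysis at the parameters where the family degenerates.
\end{abstract}

\maketitle

\section{Introduction}

Fix an irreducible quasi-projective complex variety $V$ and an integer $d\geq 2$. An {\bf algebraic family} of rational maps over $V$ is a morphism $f: V\times\P^1\to\P^1$ for which every $f_t = f(t,\cdot)$ has degree $d$. A {\bf marked point} is a morphism $a: V\to\P^1$, and its orbit is the sequence of maps
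$$g_n: V\to \P^1, \qquad g_n(t) = f_t^n(a(t)), \qquad n\geq 0.$$
This article gives an elementary proof of DeMarco's classification of the marked points whose orbits form a normal family.

\subsection{Stability}
We call $(f,a)$ {\bf stable} when $\{g_n\}$ is a normal family on $V$, and {\bf preperiodic} when $g_m = g_n$ for some $m>n$. We call it {\bf isotrivial} when it can be made constant by a base change and a conjugation. This means that there are a branched cover (a finite surjective morphism) $\pi: W\to V$ and an algebraic family of M\"obius transformations $M: W\times\P^1\to\P^1$ for which neither $M_w\circ f_{\pi(w)}\circ M_w^{-1}$ nor $M_w(a(\pi(w)))$ depends on $w\in W$.

\begin{theorem}[{DeMarco \cite[Theorem 1.1]{DeMarco}}] \label{stable}
Let $a$ be a marked point for an algebraic family $f$ of rational maps of degree $d\geq 2$. If the pair $(f,a)$ is stable, then it is preperiodic or isotrivial.
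\end{theorem}

For critical points, the result goes back to McMullen \cite{McMullen}, who assumed that all of them are stable, and to Dujardin and Favre \cite[Theorem 2.5]{DF}, who treated one at a time.

DeMarco's proof for arbitrary marked points reduces to the case of a curve and has two parts. The first bounds the degrees of the $g_n$, by estimating an escape-rate function near each puncture of $V$. The second shows that an orbit of bounded degree is finite unless $f$ is isotrivial; isotrivial $f$ are handled separately. Gauthier and Vigny \cite{GV} gave another proof, valid for polarized endomorphisms in any dimension. They too pass from stability to bounded degree, by expressing the canonical height as the mass of a current.

\subsection{Canonical height}
Suppose that $V$ is a curve and that $f$ is not isotrivial. Baker \cite[Theorem 1.6]{Baker} proved that, for some $b>0$, only finitely many points of $\P^1(\C(V))$ have canonical height less than $b$. Together with Theorem \ref{stable}, this shows that stability, preperiodicity, and height $0$ are equivalent for such $f$ \cite[Theorem 1.4]{DeMarco}. Baker's theorem is neither used nor reproved here.

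\subsection{Idea of the proof of Theorem \ref{stable}}
Assume that $(f,a)$ is stable and not preperiodic. Choose a parameter at which $a$ has an infinite orbit, and a repelling periodic point $p$ at that parameter. Continue $p$ over a branched cover of $V$. We show that the orbit of $a$ never meets $p$, even at parameters where $p$ has stopped being repelling (Proposition \ref{avoid}). If three such points are placed at $0,1,\infty$, the $g_n$ become maps to the triply-punctured sphere. Then all but finitely many of them are constant, and so are $f$ and $a$.

This last step is McMullen's argument \cite[Lemma 2.1]{McMullen}. It appears for arbitrary marked points in \cite[\S2]{DeMarco}, and in \cite[Remark 3.2]{DM} in essentially the form that we use.

The difficulty is to exclude a collision at a parameter where $p$ is indifferent. The closest earlier work is the local classification of Dujardin and Favre \cite[Theorem 1.1]{DF}, from which Proposition \ref{avoid} could be deduced. It does not require the marked point to be critical; see also Chio and Roeder \cite[\S2]{CR}. We have not seen it combined with McMullen's argument to prove Theorem \ref{stable}. Dujardin and Favre write the Taylor coefficients of the iterates as exponential polynomials in $n$. They treat repelling, rationally indifferent, and irrationally indifferent points separately, and in the last case they construct linearization domains by iterating in complex time.

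We take from \cite{DF} the use of Cauchy's estimates and the short argument for attracting points. The new ingredient is Lemma \ref{interpolation}, which settles the other three cases at once. We interpolate $f_t^n$ at the first few points of the orbit, where its values are later points of the same orbit. This expresses the $n$-th power of the multiplier, to any given order in $t$, as a fixed linear combination of bounded functions.

Apart from textbook complex analysis and algebraic geometry, we use two classical facts. A rational map of degree at least $2$ has infinitely many repelling periodic points (Fatou and Julia; see \cite[\S14]{Milnor}). Any two points of an irreducible quasi-projective variety lie on an irreducible curve in that variety \cite[\S6]{Mumford}.

\bigskip
\section{Collisions with a periodic point}

\subsection{The setting}
Nothing in this section is algebraic. The parameter space is a connected Riemann surface $S$, and the family $f: S\times\P^1\to\P^1$ and the marked point $a: S\to\P^1$ are holomorphic. The maps $g_n$ and stability are defined as before.

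\begin{prop} \label{avoid}
Let $(f,a)$ be stable on $S$. Let $q\geq 1$, and let $p: S\to\P^1$ be a holomorphic map with $f_t^q(p(t)) = p(t)$ for all $t$. Suppose that, at some parameter $t_1$, the point $p(t_1)$ is repelling and the orbit of $a(t_1)$ is infinite. Then
$$g_n(t)\neq p(t) \qquad \mbox{for all } n\geq 0 \mbox{ and all } t\in S.$$
\end{prop}

\subsection{Interpolation along the orbit}
We first work over the unit disk $\D$, with a fixed point at the origin.

\begin{lemma} \label{interpolation}
Let $S = \D$. Suppose that $f_t(0) = 0$ for all $t$ and that $a(0)=0$, and set $\lambda(t) = f_t'(0)$. Assume that the functions $g_n$ are pairwise distinct and satisfy $|g_n|\leq 1$ on $\D$. Then for each $m\geq 0$, the coefficient of $t^m$ in $\lambda(t)^n$ is bounded independently of $n$.
\end{lemma}

\begin{proof}
Every $g_j$ vanishes at $t=0$. None vanishes identically, since $g_j\equiv 0$ would give $g_{j+1} = g_j$. Choose $0<\rho<1$ so that the points $0, g_0(t),\ldots,g_m(t)$ are distinct whenever $0<|t|\leq\rho$. The functions
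$$c_j = \frac{1}{g_j}\prod_{\substack{0\leq k\leq m\\ k\neq j}} \frac{g_k}{g_k-g_j}, \qquad j = 0,\ldots,m,$$
are then holomorphic on $0<|t|\leq \rho$, and they do not depend on $n$.

Fix $n$, and choose $r>0$ so that $f_t^n(z)$ is finite for $|t|,|z|\leq r$. For small $t\neq 0$, the points $g_0(t),\ldots,g_m(t)$ lie in the disk $|z|\leq r/2$. We have $f_t^n(z) = \lambda(t)^n z + O(z^2)$ and $f_t^n(g_j(t)) = g_{n+j}(t)$, so the Residue Theorem gives
\begin{equation} \label{residue}
\frac{1}{2\pi i}\int_{|z|=r} \frac{f_t^n(z)}{z^2}\prod_{j=0}^m \frac{g_j(t)}{g_j(t)-z}\,dz \;=\; \lambda(t)^n - \sum_{j=0}^m c_j(t)\,g_{n+j}(t).
\end{equation}
Each of the $m+1$ factors in the product is $O(t)$ on the circle $|z|=r$. Hence both sides of \eqref{residue} vanish to order at least $m+1$ at $t=0$. (The dependence of $r$ and of the implied constant on $n$ is harmless, as we use only this order of vanishing.)

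The coefficient of $t^m$ in $\lambda^n$ therefore equals the coefficient of $t^m$ in the Laurent series of $\sum_j c_j\, g_{n+j}$. By Cauchy's estimate on $|t|=\rho$, its modulus is at most
$$\rho^{-m}\sum_{j=0}^m \max_{|t|=\rho}|c_j(t)|,$$
which is independent of $n$.
\end{proof}

\subsection{Proof of Proposition \ref{avoid}}
Suppose that $g_k(t_0) = p(t_0)$ for some $k$ and $t_0$. The hypotheses also hold for the pair $(f^q, g_k)$, so we may assume that $q=1$ and $k=0$. The multiplier $\lambda(t)$ of the fixed point $p(t)$ is a holomorphic function on $S$, and $|\lambda(t_1)|>1$. Set $\mu = \lambda(t_0)$.

Choose a coordinate on $\P^1$ with $p(t_0)\neq\infty$, and a local coordinate $t$ on $S$ centered at $t_0$. Near $t=0$, conjugate by $z\mapsto z-p(t)$, so that $p\equiv 0$ and $g_n(0)=0$ for all $n$. A normal family is equicontinuous, so $|g_n|\leq 1$ for all $n$ on some disk around $t=0$. We rescale this disk to be $\D$.

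Suppose first that $|\mu|<1$. There is a $\theta<1$ with $|f_t(z)|\leq\theta|z|$ for all small $t$ and $z$, so $g_n(t)\to 0$ for all small $t$. Every limit of the normal family $\{g_n\}$ thus agrees with $p$ near $t_0$, and therefore on all of $S$. It follows that $g_n(t_1)\to p(t_1)$. But an orbit can converge to a repelling fixed point only by landing on it, and the orbit of $a(t_1)$ is infinite. This is a contradiction.

Suppose now that $|\mu|\geq 1$. The $g_n$ take distinct values at $t_1$, so by the Identity Theorem they are distinct functions on $\D$, and Lemma \ref{interpolation} applies. If $\lambda$ is constant, then $|\mu| = |\lambda(t_1)|>1$, and the constant term $\mu^n$ of $\lambda^n$ is unbounded. Otherwise
$$\lambda(t) = \mu + c\,t^m + O(t^{m+1})$$
with $c\neq 0$ and $m\geq 1$, and the coefficient $nc\mu^{n-1}$ of $t^m$ in $\lambda^n$ is unbounded. Both possibilities contradict the lemma. \qed

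\bigskip
\section{Proof of Theorem \ref{stable}}

\subsection{Maps that omit three values}
The next lemma is classical; compare \cite[\S2.2]{DeMarco}. We include its proof.

\begin{lemma} \label{finite}
A smooth irreducible quasi-projective curve $S$ admits only finitely many nonconstant morphisms to $\P^1\setminus\{0,1,\infty\}$.
\end{lemma}

\begin{proof}
Write $S = X\setminus\Sigma$, with $X$ compact of genus $\gamma$ and $\Sigma$ finite. Such a morphism extends to a map $h: X\to\P^1$ of some degree $D$, with $h^{-1}\{0,1,\infty\}\subset\Sigma$. The Riemann--Hurwitz formula gives $3D-|\Sigma|\leq 2D+2\gamma-2$, which bounds $D$. So there are finitely many possibilities for the divisors of $h$ and $h-1$. These two divisors determine $h$: if $\tilde h = ch$ and $\tilde h-1 = c'(h-1)$ for constants $c$ and $c'$, then $(c-c')h = 1-c'$, and so $c=c'=1$.
\end{proof}

\subsection{Marking three periodic points}
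Let $(f,a)$ be stable on $V$ and not preperiodic. We must show that it is isotrivial.

For $m>n$, the equation $g_m=g_n$ defines a proper subvariety of $V$. By Baire's theorem, some smooth point $t_1\in V$ lies on none of these subvarieties, so $a(t_1)$ has an infinite orbit. Choose three distinct repelling periodic points $z_1,z_2,z_3$ of $f_{t_1}$, with a common period $q$, and set
$$Y = \{(t,p_1,p_2,p_3)\in V\times(\P^1)^3 : f_t^q(p_i) = p_i \mbox{ for } i=1,2,3\}.$$
The projection $Y\to V$ is proper with finite fibers, hence finite. By the Implicit Function Theorem, it is a local biholomorphism at $w_1 = (t_1,z_1,z_2,z_3)$. The irreducible component $W$ of $Y$ through $w_1$ is therefore a branched cover of $V$. We pull back $f$ and $a$ to $W$ without changing notation. Note that stability is preserved under pullback by any morphism.

Let $W'\subset W$ be the Zariski open set where $p_1,p_2,p_3$ are distinct; it contains $w_1$. For $w\in W'$, let $M_w$ be the M\"obius transformation that sends these points to $0,1,\infty$, and put
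$$R_w = M_w\circ f_w\circ M_w^{-1}, \qquad b(w) = M_w(a(w)).$$
We will show that $R_w$ and $b(w)$ are constant on $W'$, and then that $W'=W$.

\subsection{The normalized pair is constant}
Given $w\in W'\setminus\{w_1\}$, take an irreducible curve in $W'$ through $w$ and $w_1$, and pull everything back to its normalization $S$. Proposition \ref{avoid} applies on $S$ to each of $p_1,p_2,p_3$, with a point over $w_1$ as the distinguished parameter. Thus the morphisms
$$h_n(s) = M_s(g_n(s)) = R_s^n(b(s)), \qquad s\in S,$$
omit the values $0,1,\infty$. They are pairwise distinct, since their values over $w_1$ are. By Lemma \ref{finite}, there is an $N$ such that $h_n$ is a constant $x_n$ for every $n\geq N$.

The points $x_n$ are distinct, and $R_s(x_n) = x_{n+1}$ for all $s\in S$ and $n\geq N$. Two rational maps that agree at infinitely many points are equal, so $R_s$ is a single map $R$, independent of $s$. Then $b$ maps the connected curve $S$ into the finite set $R^{-N}(x_N)$, so $b$ is constant on $S$. Hence $R_w = R_{w_1}$ and $b(w) = b(w_1)$ for every $w\in W'$.

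\subsection{The three points never collide}
The multiplier of $f_w^q$ at $p_i(w)$ is continuous on $W$. On the dense subset $W'$ it is constant, being the multiplier of $R_{w_1}^q$ at $0$, $1$, or $\infty$. So it is constant on $W$, and each $p_i(w)$ is repelling for every $w\in W$.

Suppose that $p_i(w)=p_j(w)$ for some $w\in W$ and $i\neq j$. Approaching $w$ from within $W'$, we see two distinct fixed points of $f^q$ merge. Their limit is a multiple fixed point of $f_w^q$, so it has multiplier $1$, a contradiction.

Therefore $W'=W$. The family $M$ is defined over the whole branched cover $W\to V$, and it conjugates $(f,a)$ to a constant pair. This proves Theorem \ref{stable}. \qed

\bigskip
\end{document}
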